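\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\fn}[1]{\mathit{#1}}
\newcommand{\Leaf}{\kw{Leaf}}
\newcommand{\Node}{\kw{Node}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\ }

\title{Reasoning about Algebraic Data Types\\ without Surjectivity or Range Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Specifications of programs over algebraic data types often use catamorphisms:
folds such as size, height, or the multiset of stored elements. Pham, Gacek
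and Whalen proved that unrolling decides quantifier-free formulas with a
catamorphism under two hypotheses. The catamorphism must be generalized
sufficiently surjective, and the user must describe its range exactly.

We first determine the exact worst-case unrolling depth, for every
catamorphism. For monotonic catamorphisms it is $O(\sqrt p)$ in the number $p$
of disequalities, where the known bound was linear. We then remove both
hypotheses for the standard catamorphisms. Over arbitrary mutually recursive
data types, satisfiability is decidable with any combination of finite-state
properties, counts, heights, the multiset, minimum, maximum and sortedness of
keys, and the sum of the other integer fields. On binary trees we classify all
combinations of the usual catamorphisms that include size: each is NP-complete
or undecidable. Finally, we show that for general catamorphisms neither
hypothesis can be dropped.
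\end{abstract}

\section{Introduction}

Verification conditions for functional programs mix statements about the
structure of trees with statements about summaries of trees. Suter et
al.~\cite{SDK,SKK} proposed to express the summaries as \emph{catamorphisms}
into a decidable theory, and to unroll their definitions until an SMT solver
returns a reliable answer. Pham, Gacek and Whalen~\cite{PGW} repaired the
completeness argument. Their theorem says that unrolling terminates on
unsatisfiable formulas provided that
\begin{enumerate}
\item the catamorphism is \emph{generalized sufficiently surjective} (GSS),
meaning that every tall tree shares its value with many other trees, and
\item the user supplies a predicate of the underlying theory that defines the
range of the catamorphism exactly.
\end{enumerate}
Both hypotheses fail for very ordinary specifications.

\begin{example}\label{ex:intro}
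Over lists of integers, the formula
\[
x\neq y\ \wedge\ \fn{Sorted}(x)\ \wedge\ \fn{Sorted}(y)\ \wedge\
\fn{Multiset}(x)=\fn{Multiset}(y)
\]
is unsatisfiable: the specification of sorting determines the result. No
unrolling refutes it, because $x$ and $y$ can agree on the unrolled part and
then continue with different tails that are assigned the same summary. Here
the first hypothesis fails. The second fails for the size $n$ and height $h$
of a binary tree. Their joint range is $h\le n<2^h$, which is not definable in
linear arithmetic. \hfill$\vartriangle$
\end{example}

The work in~\cite{PGW} also gives partial answers to two questions: how deep
the unrolling must go, and which catamorphisms can be used together. We
return to these questions and to the two hypotheses. Our contributions are as
follows.
\begin{itemize}
\item We compute the exact worst-case unrolling depth of an arbitrary
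catamorphism on formulas in standard form (Theorem~\ref{thm:depth}). It
depends on the chromatic number of the disequalities rather than on their
number $p$. The bound for monotonic catamorphisms drops from $O(p)$ to
$O(\sqrt p)$, and the bound for associative ones is asymptotically halved.
Both new bounds are attained.
\item We give a decision procedure that needs neither hypothesis
(Theorem~\ref{thm:main}). It accepts any mutually recursive data types and any
combination of the catamorphisms in Definition~\ref{def:catas}, including both
cases of Example~\ref{ex:intro}. This is our main result.
\item On binary trees, we classify the combinations that include size, among
the catamorphisms tabulated in~\cite{PGW} together with maximum and sum
(Theorem~\ref{thm:class}). Every decidable one is NP-complete.
\item We show that the theorem of~\cite{PGW} becomes false, for every
algorithm, if either hypothesis is simply deleted
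(Propositions~\ref{prop:range} and~\ref{prop:gss}).
\end{itemize}

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:depth} treats
unrolling, and Section~\ref{sec:main} presents the new procedure.
Section~\ref{sec:binary} contains the classification,
Section~\ref{sec:limits} examines the hypotheses, and Section~\ref{sec:concl}
lists what remains open.

\section{Related Work}\label{sec:related}

We discuss procedures for data types first, and then the arithmetic results on
which our proofs rely.

\subsection{Decision Procedures for Algebraic Data Types}

The closest work is~\cite{PGW}, which builds on~\cite{SDK,SKK}. The upper
bound in Theorem~\ref{thm:depth} refines its replacement argument. Its
combination theorem concerns associative catamorphisms, so it excludes height.
That theorem also needs the joint range, and the authors note that their
argument for associative catamorphisms fails on lists.

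Zhang, Sipma and Manna~\cite{ZSM} decide term algebras with a size function,
even with quantifiers. Hojjat and R\"ummer~\cite{HR} characterize the data
types on which unfolding is complete for size; Theorem~\ref{thm:depth} is a
quantitative counterpart for arbitrary catamorphisms on binary trees. Chocron,
Fontaine and Ringeissen~\cite{CFR} treat such bridging functions by theory
combination. Manna, Sipma and Zhang~\cite{MSZ} decide a theory of red-black
trees. The logic of Qiu and Wang~\cite{QW} has measures built from maxima or
sums and is decided through a small model property. It can express balance
conditions, which ours cannot, but it restricts how measures are compared. We
know of no earlier procedure that allows arbitrary linear constraints between
sizes and heights, together with disequalities, over all data types.

Murali et al.~\cite{MPJM} prove unfolding complete for first-order validity,
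which admits nonstandard models; we work in the standard model.
DueList~\cite{Due} handles general folds over lists by abstraction refinement
and may answer ``unknown''.

\subsection{Counting Constraints}

Counts in a regular tree language are handled by Parikh's theorem, which has
been extended to infinite alphabets~\cite{HJL}. That theorem does not cover
height. We use vector addition systems instead, in the spirit of weak
computation by Petri nets~\cite{Hack}. Our treatment of multisets is that of
Piskac and Kuncak~\cite{PK}, with the domain cut into intervals as for ordered
sets~\cite{KPS}. Existential linear arithmetic with $2^x$ is in
NP~\cite{CMS}; we need only an easy monotone case, but in the presence of a
star operator, and prove it directly. Sums are also known to cause
undecidability in theories of arrays~\cite{HeR}.

\section{The Exact Depth of Unrolling}\label{sec:depth}

\subsection{Preliminaries}

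A binary tree is $\Leaf$ or $\Node(l,e,r)$, where $e$ is an element and
$\Leaf$ has height $0$. In this section we take
$\kw{left}(\Leaf)=\kw{right}(\Leaf)=\Leaf$. A catamorphism $\alpha$ is given by
\[
\alpha(\Leaf)=\kw{empty},\qquad
\alpha(\Node(l,e,r))=\kw{combine}(\alpha(l),e,\alpha(r)).
\]
We assume here that a predicate $R$ defines the range of $\alpha$ exactly, and
that each value in the range is denoted by a ground term. Put
$\beta(t)=|\alpha^{-1}(\alpha(t))|$ and
\[
H_\alpha(k)=\sup\{\fn{height}(t)+1 \mid \beta(t)<k\}\in\N\cup\{\infty\},
\qquad \sup\emptyset=0 .
\]
The catamorphism is GSS if $H_\alpha$ is bounded by a computable function
$\N\to\N$.

The bounds of~\cite{PGW} concern formulas in \emph{standard form}. Such a
formula $\phi$ is a conjunction of disequalities between distinct tree
variables and of a formula in which trees occur only as $\alpha(x)$, with $x$
a variable. The disequalities are the edges of a graph $G_\phi$ on the tree
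variables.

\begin{definition}[Unrolling depth]
The formula $\phi_n$ is obtained from $\phi$ by replacing $\alpha$ with an
uninterpreted function $U$ and adding the following conjuncts. Let $u$ be a
term formed by applying $j$ selectors $\kw{left},\kw{right}$ to a tree
variable. If $j<n$, add
\[
U(u)=\kw{ite}\bigl(u=\Leaf,\ \kw{empty},\
\kw{combine}(U(\kw{left}(u)),\kw{elem}(u),U(\kw{right}(u)))\bigr).
\]
If $j=n$, add $R(U(u))$. The \emph{depth} $d(\phi)$ of an unsatisfiable $\phi$
is the least $n$ such that $\phi_n$ is unsatisfiable, or $\infty$ if there is
none.
\end{definition}

Up to the numbering of steps, $d(\phi)$ is the step at which the procedure
of~\cite{PGW} answers UNSAT. That paper proves $d(\phi)\le H_\alpha(p+1)$ for
formulas with $p$ disequalities.

\subsection{The Optimal Bound}

Let $\kappa(p)=\lfloor(1+\sqrt{1+8p})/2\rfloor$, the largest $k$ with
$\binom k2\le p$.

\begin{theorem}\label{thm:depth}
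Let $\alpha$ be any catamorphism, and let $\phi$ range over unsatisfiable
formulas in standard form. The supremum of $d(\phi)$ over those with
$k$-colourable $G_\phi$ is $H_\alpha(k)$. The supremum over those with at most
$p$ disequalities is $H_\alpha(\kappa(p))$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Fix a proper $k$-colouring of $G_\phi$, and suppose that
$n=H_\alpha(k)$ is finite and $\phi_n$ has a model. We build a model of
$\phi$. In the value of each variable $x$, replace every subtree $u$ at depth
$n$ by a tree whose $\alpha$-value is $U(u)$; one exists because $R(U(u))$
holds. By the equations of $\phi_n$, the resulting tree $x'$ satisfies
$\alpha(x')=U(x)$. If $x$ has height less than $n$, then $x'=x$. Otherwise
$x'$ has height at least $n$, and so $\beta(x')\ge k$.

Group the variables by the value $c=U(x)$. If $|\alpha^{-1}(c)|\ge k$, pick
$k$ trees in $\alpha^{-1}(c)$ and assign them to the group according to the
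colouring. If not, every variable of the group has $x'=x$ and keeps its value.
Each variable now has $\alpha$-value $U(x)$. Disequalities within a group hold
by construction, and variables in different groups have different
$\alpha$-values. Thus $\phi$ is satisfiable.

\emph{Lower bound.} Let $t$ have height $h$ and $\beta(t)=b<k$. The formula
\[
\phi=\bigwedge_{0\le i<j\le b}x_i\neq x_j\ \wedge\ \bigwedge_{0\le i\le b}\alpha(x_i)=c,
\qquad\text{where $c$ denotes $\alpha(t)$,}
\]
is unsatisfiable and has at most $k$ variables. We show that $\phi_n$ is
satisfiable for every $n\le h$, so that $d(\phi)\ge h+1$. Choose a vertex $v$
of $t$ at depth $n$. Let $x_i$ be $t$ with the subtree at $v$ replaced by a
tree of height $(i+1)(h+1)$. The subtree of $x_i$ at depth $j$ on the path to
$v$ has height $(i+1)(h+1)+n-j$. These heights are pairwise different and
exceed $h$. We may therefore let $U$ send each of these subtrees to the
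$\alpha$-value of the corresponding subtree of $t$, and let $U=\alpha$ on all
other trees. This satisfies $\phi_n$.

For the second claim, a graph with $p$ edges is $\kappa(p)$-colourable,
because an optimal colouring has an edge between any two colour classes. For
$k=\kappa(p)$, the formula in the lower bound has at most $p$ disequalities.
\end{proof}

So the depth can be bounded in terms of $p$ exactly when $H_\alpha$ is finite
everywhere. Apart from its computability requirement, GSS is necessary for
such a bound as well as sufficient.

\subsection{Monotonic and Associative Catamorphisms}

Following~\cite{PGW}, $\alpha$ is \emph{monotonic} if there is $h_\alpha$ such
that every tree $t$ of height at least $h_\alpha$ has $\beta(t)=\infty$, or
$\beta(t)>\beta(t_0)$ for some $t_0$ of height one less. It is
\emph{associative} if $\kw{combine}(c,e,c')=c\oplus\delta(e)\oplus c'$ with
$\oplus$ associative. Let $C_h$ be the $h$-th Catalan number.

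\begin{corollary}
Let $\phi$ be unsatisfiable, in standard form, with $p\geq 1$ disequalities.
\begin{enumerate}
\item If $\alpha$ is monotonic, then
$d(\phi)\le h_\alpha+\kappa(p)-1=\sqrt{2p}+O(1)$. For some monotonic $\alpha$
the worst case is exactly $\kappa(p)$.
\item If $\alpha$ is associative, then
$d(\phi)\le\min\{h\mid C_h\ge\kappa(p)\}\sim\frac14\log_2p$. This is the exact
worst case for the in-order list of elements.
\end{enumerate}
\end{corollary}

\begin{proof}
It is shown in \cite[Sections 4.2 and 5.2]{PGW} that $\beta(t)>j$ if $\alpha$
is monotonic and $\fn{height}(t)\ge h_\alpha+j$, and that
$\beta(t)\ge C_{\fn{height}(t)}$ if $\alpha$ is associative. The upper bounds
follow from Theorem~\ref{thm:depth}. For the in-order list, a tree with $h$
internal nodes and height $h$ has $\beta=C_h$.

For the monotonic example, use integer elements and $\kw{empty}=-1$. Let
$\kw{combine}(c,e,c')$ be $e$ if $c=c'=-1$ and $e\ge0$; let it be $c+1$ if
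$c\ge0$, $e=0$ and $c'=-1$; and let it be $-2$ otherwise. The value $-2$ has
infinitely many preimages. A value $c\ge0$ has $c+1$ preimages, of heights
$1,\dots,c+1$. So the least $\beta$ at height $h\ge1$ is $h$. Hence $\alpha$
is monotonic and $H_\alpha(k)=k$ for $k\ge2$.
\end{proof}

\section{A Decision Procedure without Side Conditions}\label{sec:main}

To get past Example~\ref{ex:intro} we give up unrolling. We reduce a formula
to a question about one tree over a finite alphabet, and answer that question
with a vector addition system.

\subsection{The Logic}\label{sec:logic}

Fix finitely many data types, possibly mutually recursive. A constructor
argument has one of these types or one of two integer sorts, $\kw{Key}$ and
$\kw{Num}$. We view a value as a finite ordered tree whose vertices are
constructors and integers, the integers being leaves.

A \emph{classifier} is a catamorphism $s$ into a finite set $Q$ of states. It
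is given by a table for each constructor and, for each integer sort, by a
partition of $\Z$ into finitely many intervals on which $s$ is constant. A
classifier can express any regular property of trees over these intervals.
Several classifiers can be merged by a product, so we use just one. The
\emph{state} of a vertex is the value of $s$ on the subtree rooted there.

\begin{definition}[Standard catamorphisms]\label{def:catas}
These are $s$ and the following functions, where $\Gamma\subseteq Q$.
\begin{itemize}
\item $\fn{Count}_\Gamma(t)$ is the number of vertices with state in $\Gamma$.
\item $\fn{Depth}_\Gamma(t)$ is the number of vertices on a longest path from
the root to a vertex with state in $\Gamma$, or $0$ if there is no such vertex.
\item $\fn{Sum}(t)$ is the sum of the $\kw{Num}$ leaves.
\item $\fn{Multiset}(t)$, $\fn{Min}(t)$ and $\fn{Max}(t)$ are the multiset,
minimum and maximum of the $\kw{Key}$ leaves. The last two are $0$ if there
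are no keys.
\item $\fn{Sorted}(t)$ says that the keys, read from left to right, are
non-decreasing.
\end{itemize}
\end{definition}

The \emph{base theory} $\B$ is quantifier-free linear integer arithmetic with
finite multisets of integers. Multiset terms are built from variables,
$\emptyset$ and singletons $\{a\}$ by the pointwise operations $\uplus$,
$\cup$, $\cap$, $\setminus$, $\kw{setOf}$, and restriction of one multiset to
the support of another. The cardinality $|M|$ is an integer term. We read
$M=M'$ as $|M\setminus M'|+|M'\setminus M|=0$.

Formulas are Boolean combinations of equations between tree terms and of
$\B$-atoms, in which the standard catamorphisms may be applied to tree terms.
Integer terms of $\B$ may be used as constructor arguments. Height is
$\fn{Depth}_Q-1$, size is a count, and $\fn{Set}(t)$ is
$\kw{setOf}(\fn{Multiset}(t))$. Strict sortedness is
$\fn{Sorted}(t)\wedge\fn{Multiset}(t)=\fn{Set}(t)$. The values of all standard
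catamorphisms at $f(t_1,\dots,t_m)$ are definable in $\B$ from their values at
the $t_i$.

Selectors can be removed in polynomial time as usual. Replace each application
to a term $t$ by a fresh variable $y$. Assert that $t=f(\dots,y,\dots)$ or
that $t$ is built by another constructor, and add the congruence axioms.

The sort $\kw{Num}$ can be removed too, by writing numbers in unary. Encode
$e\ge0$ as $\kw{Pos}(\kw S^e(\kw Z))$ and $e<0$ as
$\kw{Neg}(\bar{\kw S}^{-e-1}(\bar{\kw Z}))$, using three new data types. Give
the vertices below $\kw{Pos}$ and $\kw{Neg}$ new states that record the
constructor and, up to a threshold, the length of the chain. The root of the
numeral can then be given the old state $s(e)$. The old counts and depths are
unchanged, and $\fn{Sum}$ is the number of $\kw S$ vertices minus the number
of $\bar{\kw S}$ and $\bar{\kw Z}$ vertices. A $\kw{Num}$ argument $a$ becomes
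a fresh tree variable $y$ with $\fn{Sum}(y)=a$. For the rest of this section
all integer leaves are keys, and height refers to the encoded trees.

\subsection{Separating the Variables}

Call a formula \emph{separated} if it says that tree variables
$x_1,\dots,x_k$ are pairwise different and that a $\B$-formula holds, in which
trees occur only as arguments $x_i$ of catamorphisms.

\begin{lemma}\label{lem:sep}
From a formula $\phi$ one can compute finitely many separated formulas such
that $\phi$ is satisfiable if and only if one of them is.
\end{lemma}

\begin{proof}
Name every tree subterm and every key argument by a variable. Then $\phi$
consists of definitions $x=f(y_1,\dots,y_m)$ and a formula $\phi'$ in which
all tree terms are variables. Let $n$ be the number of tree variables and
key-argument variables, and let $r$ be the largest arity.

A \emph{diagram} is a finite acyclic graph whose nodes have sorts, together
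with a sort-preserving map $\nu$ from these variables to nodes. A
\emph{closed} node carries a constructor and a tuple of children of the right
sorts, and no two closed nodes agree in both. The other nodes, including all
key nodes, are \emph{open}. For each definition $x=f(y_1,\dots,y_m)$, the node
$\nu(x)$ must be closed, with constructor $f$ and children
$\nu(y_1),\dots,\nu(y_m)$. Values for the open nodes determine values for all
nodes.

To a diagram we associate a formula with one variable for each open node. It
defines the catamorphism values at closed nodes from those at their children,
and requires:
\begin{enumerate}
\item[(a)] different open nodes of the same sort have different values;
\item[(b)] an open and a closed node of the same sort have different heights;
\item[(c)] $\phi'$ holds, with each variable $x$ read as $\nu(x)$ and each
tree equation $x=y$ replaced by the truth value of $\nu(x)=\nu(y)$.
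\end{enumerate}
This formula is separated. We take all diagrams with at most $n(r+1)^n$ nodes.

Under (a) and (b), different nodes of the same sort have different values.
Indeed, two nodes with the same value must both be closed. They then have the
same constructor and, by induction on the height of the value, the same
children, so they coincide. Hence (c) gives a model of $\phi$.

Conversely, take a model of $\phi$. Let $L$ be the set of heights of the left
sides of definitions, so $|L|\le n$. Let $V$ be the least set that contains
the values of the $n$ variables and the immediate subtrees of each non-key
member whose height is in $L$. Use $V$ as the set of nodes, and close exactly
those members. Then (a)--(c) hold. Every member of $V$ is reached from the
value of a variable along a path on which the preceding heights strictly
decrease within $L$. So $|V|\le n(1+r+\dots+r^n)\le n(r+1)^n$.
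\end{proof}

\subsection{Multisets}

Integers $a_1<\dots<a_m$, which we call \emph{named}, divide $\Z$ into
\emph{cells}: the $m$ points and the $m+1$ open intervals around them. Let
$X_1,\dots,X_n$ be multiset terms, closed under subterms, such that the
argument of each singleton is named. Let $F$ be the set of vectors
$(1,z_1,\dots,z_n)\in\N^{n+1}$ that respect $\emptyset$ and the pointwise
operations. For instance, $z_l=z_i+z_j$ if $X_l$ is $X_i\uplus X_j$. Write
$F^*$ for the set of finite sums of vectors from $F$, including the empty sum.

\begin{lemma}[after \cite{PK,KPS}]\label{lem:cells}
Let numbers $N_{l,c}$ be given. There are values for the multiset variables
such that each $X_l$ has $N_{l,c}$ elements in each cell $c$ if and only if:
\begin{enumerate}
\item for each $c$ there is $m_c\le|c|$ with
$(m_c,N_{1,c},\dots,N_{n,c})\in F^*$; and
\item if $X_l$ is $\{a_j\}$, then $N_{l,c}$ is $1$ for $c=\{a_j\}$ and $0$ for
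all other cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the multisets, sum the vectors $(1,X_1(e),\dots,X_n(e))$ over the
integers $e\in c$ that occur in some $X_l$. Conversely, write the vector for
$c$ as a sum of $m_c$ vectors from $F$, and use these as the multiplicities of
$m_c$ different integers of $c$. All other integers get multiplicity $0$,
which respects every operation.
\end{proof}

The set $F$ has a quantifier-free linear definition. Presburger sets are
effectively semilinear~\cite{GS}, and so $F^*$ is effectively Presburger
definable. The size of a bounded cell is linear in the $a_j$, and
$|X_l|=\sum_cN_{l,c}$.

\subsection{Counts and Depths over a Finite Alphabet}

A \emph{vector addition system with states} (VASS) is a finite automaton whose
transitions add integer vectors to counters that must stay nonnegative. It is
decidable whether one given configuration can reach another~\cite{Kos,Mayr}.
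The same holds for a Presburger set of targets: write it as a finite union of
linear sets, and add transitions that subtract a base and its periods.

For a tree $t$ over a finite ranked alphabet $\Sigma$, let
$N(t)\in\N^\Sigma$ count its labels. For $\Delta\subseteq\Sigma$, let
$D_\Delta(t)$ be the number of vertices on a longest path from the root to a
label in $\Delta$, or $0$ if there is no such label.

\begin{lemma}\label{lem:vass}
Given a regular tree language $L$, sets
$\Delta_1,\dots,\Delta_r\subseteq\Sigma$ and a Presburger formula $\Phi$, it
is decidable whether some $t\in L$ satisfies
$\Phi(N(t),D_{\Delta_1}(t),\dots,D_{\Delta_r}(t))$.
\end{lemma}

The idea is to generate $t$ level by level. A VASS cannot test that a level is
finished, so it may postpone some vertices. Postponing can only overestimate a
depth, and a marked path rules out the overestimate.

\begin{proof}
\step{Step 1 (Upper bounds).} Let $L$ be generated from $q_0$ by rules
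$q\to a(q_1,\dots,q_m)$. The VASS has two \emph{banks}, $0$ and $1$, each with
one counter of tokens for every nonterminal. It also has counters $n_a$ for
$a\in\Sigma$ and $d_1,\dots,d_r$. Its control states are pairs $(b,I)$ with
$b\in\{0,1\}$ and $I\subseteq\{1,\dots,r\}$. It starts in
$(1,\{1,\dots,r\})$ with one token $q_0$ in bank $0$ and all other counters
zero. From $(b,I)$ there are two kinds of transition.
\begin{itemize}
\item \emph{Tick.} Choose $I'\subseteq I$, increment $d_i$ for each $i\in I'$,
and move to $(1-b,I')$.
\item \emph{Expand.} Choose a rule $q\to a(q_1,\dots,q_m)$ such that every $i$
with $a\in\Delta_i$ is in $I$. Remove a token $q$ from bank $b$, add tokens
$q_1,\dots,q_m$ to bank $1-b$, and increment $n_a$.
\end{itemize}
We claim that the values of $(n,d)$ reachable with both banks empty are
exactly
\begin{equation}\label{eq:upper}
\{(N(t),d)\mid t\in L,\ d_i\ge D_{\Delta_i}(t)\text{ for all }i\}.
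\end{equation}
Let round $j$ begin with the $j$-th tick. Since $I$ only shrinks, $i$ belongs
to $I$ in exactly the rounds $1,\dots,d_i$, where $d_i$ is the final counter
value.

Identify tokens with the unexpanded vertices of a partial derivation. A run
that empties both banks then derives a tree $t\in L$ with $n=N(t)$. The root
is expanded in round $1$ or later. A child is placed in the inactive bank, so
it is expanded in a later round than its parent. Thus a vertex at depth $j$ is
expanded in round $j+1$ or later. If its label is in $\Delta_i$, this gives
$d_i\ge j+1$. Conversely, given $t$ and $d$ as in~\eqref{eq:upper}, expand all
vertices at depth $j$ in round $j+1$. Keep $i$ in $I$ for exactly $d_i$
rounds, adding idle rounds at the end if needed. This proves the claim.

\step{Step 2 (Exact values).} Let $L'$ consist of the trees of $L$ with
additional marks from $\{1,\dots,r\}$. The vertices marked $i$ must be absent
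or form a path from the root to a label in $\Delta_i$. The language $L'$ is
regular. The number $m_i$ of vertices marked $i$ is a sum of label counts. It
is at most $D_{\Delta_i}$, with equality for a suitable marking. So the
required tree exists if and only if the set~\eqref{eq:upper} for $L'$ contains
a point that satisfies $d_i=m_i$ for all $i$ and $\Phi(N,d)$, where $N$ counts
labels with the marks erased. This is reachability of a Presburger set.
\end{proof}

\subsection{Correctness of the Decision Procedure}

\begin{theorem}\label{thm:main}
Given data types, a classifier, and a formula over any of the standard
catamorphisms, it is decidable whether the formula is satisfiable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sep}, consider a separated formula with tree variables
$x_1,\dots,x_k$ and base part $\psi$. Each guess below is a finite case
distinction.

\step{Step 1 (Name integers).} Guess $s(x_i)$ and $\fn{Sorted}(x_i)$ for every
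$i$. Treat the other catamorphism values as variables of $\B$, and let
$X_i$ stand for $\fn{Multiset}(x_i)$. Name the arguments of singletons, the
finite endpoints of the intervals of $s$, and all $\fn{Min}(x_i)$ and
$\fn{Max}(x_i)$. Also name two fresh \emph{witness} variables for each $i$ and
two for each pair $i<j$. Guess the order of the named terms, including
equalities, and add it to $\psi$. This fixes a finite ordered set of cells,
and $s$ has a known constant value on each cell.

\step{Step 2 (Sketches).} The \emph{sketch} of a value replaces each key by
its cell. Sketches are trees over a finite alphabet, and the sketch determines
the states, counts and depths. We look for sketches $t_1,\dots,t_k$, integers
and numbers $N_{l,c}$ such that:
\begin{enumerate}
\item[(i)] the $t_i$ are pairwise different, and $t_i$ has the sort and the
guessed state of $x_i$;
\item[(ii)] the cells of $t_i$ are non-decreasing from left to right exactly
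when $\fn{Sorted}(x_i)$ was guessed true;
\item[(iii)] the count and depth variables of $x_i$ equal the counts and
depths of $t_i$, and $t_i$ has $N_{i,c}$ leaves labelled $c$;
\item[(iv)] the least and greatest cells with $N_{i,c}>0$ are the points
$\fn{Min}(x_i)$ and $\fn{Max}(x_i)$, and both variables are $0$ if there is no
such cell;
\item[(v)] the conditions of Lemma~\ref{lem:cells} hold, and $\psi$ holds with
$\sum_cN_{l,c}$ in place of $|X_l|$.
\end{enumerate}

Suppose the formula has a model. If $x_i$ and $x_j$ differ only in their keys,
let their witnesses be two different keys that occupy the same position. If
$x_i$ is unsorted, let its witnesses be two keys that are out of order.
Different named integers lie in different cells. So, for the guesses made by
this model, its sketches satisfy (i)--(v).

Conversely, assume (i)--(v), and take multisets from Lemma~\ref{lem:cells}.
For each cell $c$, fill the leaves of $t_i$ labelled $c$, from left to right,
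with the elements of $X_i$ in $c$ in non-decreasing order. The resulting value
$x_i$ has sketch $t_i$ and multiset $X_i$. By (i), these values are pairwise
different. By (i)--(iv), all their catamorphisms have the prescribed values.
By (v), we have a model.

\step{Step 3 (Overlay).} Combine $t_1,\dots,t_k$ into one tree whose set of
positions is the union of theirs. Its label at a position is a $k$-tuple. The
$i$-th entry is the label and state of $t_i$ at that position, or a blank if
$t_i$ has no such position. The rank of a tuple is the largest arity of its
entries.

The overlays that satisfy (i) and (ii) form a regular language $L$. Sorts,
blanks and states are checked locally. The condition $t_i\neq t_j$ says that
entries $i$ and $j$ differ somewhere. For (ii), a bottom-up automaton stores
the first cell, the last cell and one bit for each $i$.

A vertex of $t_i$ has the same depth in the overlay $t$. So each count of
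$t_i$ is a sum of entries of $N(t)$. Also
$\fn{Depth}_\Gamma(t_i)=D_\Delta(t)$, where $\Delta$ is the set of tuples
whose $i$-th entry has its state in $\Gamma$. After the remaining integers are
existentially quantified, (iii)--(v) form a Presburger formula in $N(t)$ and
these depths. Lemma~\ref{lem:vass} decides whether a suitable $t$ exists.
\end{proof}

\section{Combining Catamorphisms on Binary Trees}\label{sec:binary}

We return to binary trees with one integer field, which every catamorphism may
now read. Table~1 of~\cite{PGW} lists $\fn{SizeI}$ (the number of internal
nodes), $\fn{Height}$, $\fn{Set}$, $\fn{Multiset}$, $\fn{Min}$, $\fn{Some}$
(the root element), $\fn{List}$ (in-, pre- or post-order) and
$\fn{Sortedness}$. The last returns the minimum and maximum of a sorted tree,
and a failure value otherwise; it comes with or without duplicates allowed.

We add $\fn{Max}$ and $\fn{Sum}$, and $\fn{Occ}_P$, the number of elements in
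a finite union $P$ of intervals. Call this collection the \emph{catalogue}.
The base theory is $\B$, extended by equations between concatenations when
$\fn{List}$ is present.

\subsection{Combinations in NP}

The \emph{shape} of a tree is the tree with its elements erased, and its size
here is $\fn{SizeI}$. A shape of size $n$ and height $h$ exists exactly when
$h\le n\le2^h-1$. It is unique, and called \emph{perfect}, when $n=2^h-1$.

\begin{lemma}\label{lem:shapes}
If $h\ge3$ and $h\le n\le2^h-2$, there are at least $2^{h-3}$ shapes of size
$n$ and height $h$.
\end{lemma}

\begin{proof}
The case $h=3$ is clear. For $h\ge4$, put $n_1=\min(n-1,2^{h-1}-2)$ and
$n_2=n-1-n_1$. If $n_1=n_2$, then both are $2^{h-1}-2$; decrease $n_1$ and
increase $n_2$ by one. Now $h-1\le n_1\le2^{h-1}-2$, $\,0\le n_2\le2^{h-1}-1$
and $n_1\ne n_2$. Fix a shape of size $n_2$ and height at most $h-1$. By
induction it can be paired with $2^{h-4}$ shapes of size $n_1$ and height
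$h-1$, in either order.
\end{proof}

We use two published results.
\begin{itemize}
\item (Piskac and Kuncak~\cite{PK}.) For quantifier-free linear formulas
$\Theta_0$ and $F$ over $\N$, satisfiability of $\Theta_0\wedge u\in F^*$ is
in NP.
\item (Pottier~\cite{Pot}.) Let $Az=c$ be an integer system with $r$ rows, and
let $\mu$ bound the sum of absolute values in each row of $(A\mid c)$. Its
solutions over $\N$ form a finite union of linear sets $b+P^*$ in which all
entries of $b$ and $P$ are at most $(1+\mu)^r$.
\end{itemize}

\begin{lemma}\label{lem:exp}
Satisfiability of $\Theta_0\wedge u\in F^*$ stays in NP if we add constraints
$n_i+c_i\le2^{h_i}$, where $n_i,h_i$ are variables and $c_i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Call a number \emph{short} if its bit length is polynomial in the input size.
Put $F$ in disjunctive normal form and add slack variables. By Pottier's
bound, $F$ is a union of a short number of linear sets $b_j+P_j^*$ with short
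entries. Then $u\in F^*$ if and only if, for some index set $J$,
\[
u=\sum_{j\in J}\Bigl((1+\mu_j)b_j+\sum_{q\in P_j}\lambda_{j,q}\,q\Bigr)
\qquad\text{with }\mu_j,\lambda_{j,q}\in\N .
\]
Together with a disjunct of $\Theta_0$, this is a system with polynomially
many rows and short row sums. Apply Pottier's bound again, and project onto
the variables $n_i,h_i$. Their values under $\Theta_0\wedge u\in F^*$ form a
union of linear sets whose entries are bounded by a short number $B$. After
projection, each of these sets has at most $m$ different periods, with $m$
short.

Choose $T$ polynomial in the input size with $B(1+mT)+2\le2^T$. Take a point
of one of these linear sets that satisfies the added constraints, and lower
every period coefficient above $T$ to $T$. All coordinates are now at most
$B(1+mT)$. No $n_i$ has increased, and each $h_i$ is unchanged or is at least
$T$. So the added constraints still hold. It therefore suffices to guess short
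values for $n_i$ and $h_i$, check the added constraints by comparing bit
lengths, and apply~\cite{PK}.
\end{proof}

\begin{proposition}\label{prop:np}
Satisfiability is in NP for each of the families
\[
\{\fn{SizeI},\fn{Height},\fn{Occ}_P,\fn{Multiset},\fn{Min},\fn{Max},\fn{Sorted}\}
\quad\text{and}\quad
\{\fn{SizeI},\fn{Height},\fn{Occ}_P,\fn{Sum}\}.
\]
\end{proposition}

\begin{proof}
Let $w(t)$ be the in-order word of elements of $t$. A tree is determined by
its shape and any word of the right length. Every catamorphism above except
$\fn{Height}$ depends only on $w(t)$. The values of a family on a
concatenation are definable in $\B$ from its values on the factors.

\step{Step 1 (Unify).} Remove selectors and name integer arguments by
variables. Guess the truth values of the tree equations, and unify the true
ones, collecting equations between integer variables. This leaves $p$
disequalities between terms, stored in a shared acyclic graph of polynomial
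size. Catamorphism values at constructor nodes are defined from those at their
children.

\step{Step 2 (Classify variables).} Let $h_0=3+\lceil\log_2(p+1)\rceil$. Guess
which tree variables have height less than $h_0$. Replace each of them by a
guessed shape, of size less than $2^{h_0}\le16(p+1)$, filled with fresh
integer variables. Declare each remaining variable $x$ \emph{rigid} or
\emph{flexible}. For its size $n_x$ and height $h_x$ require
$h_0\le h_x\le n_x$, and
\[
n_x+1\le2^{h_x}\ \text{ if $x$ is rigid},\qquad
n_x+2\le2^{h_x}\ \text{ if $x$ is flexible}.
\]
Given a model, we declare $x$ rigid exactly when its shape is perfect.

\step{Step 3 (Reduce disequalities).} For each disequality, guess a common
path in its two terms that ends in one of the cases below. In a model, such a
path is found by repeatedly passing to a pair of arguments with different
values.
\begin{enumerate}
\item[(a)] $\Leaf$ faces a $\Node$ term. Nothing more is required.
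\item[(b)] Two integer variables face each other. Require that they differ.
\item[(c)] A flexible variable $x$ faces a term $u$ other than $x$. Set
$x\neq u$ aside.
\item[(d)] A rigid variable $x$ faces a term $u$. Require that they differ in
size, or in height, or that $w(x)[j]\neq w(u)[j]$ for some position $j$ of
both words.
\end{enumerate}
The requirement in (d) implies $x\ne u$. It follows from $x\ne u$ when $x$ is
perfect, because then size and height determine the shape.

To express $w(u)[j]$, guess the path in $u$ to the integer variable or tree
variable that supplies this position. The offset is a sum of sizes along the
path. We obtain at most $2p$ conditions of the form $w(y)[j']=e$, where $y$ is
a tree variable and $1\le j'\le n_y$. For each $y$, guess the order of these
positions, including equalities. Write $w(y)=v_0e_1v_1\cdots e_lv_l$ with
fresh word variables $v_i$, so that the positions become sums of lengths.

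\step{Step 4 (Restore the disequalities set aside).} Suppose words and heights
satisfy all the requirements so far. Give each rigid variable any shape of its
size and height. Then choose shapes for the flexible variables, one at a time.
By Lemma~\ref{lem:shapes}, each has more than $p$ choices, and the choice
affects no catamorphism value and no word.

A disequality $x\ne u$ from (c) holds automatically if $x$ occurs in $u$.
Otherwise, consider the last of its flexible variables to be chosen. That
variable occurs on one side only, so the disequality excludes at most one of
its shapes. Hence all these disequalities can be satisfied.

\step{Step 5 (Eliminate words).} The word variables are now related only
through their catamorphism values, so we need only describe the possible
values of a single word.

In the first family, a word has an arbitrary multiset $X$ and length $|X|$.
Its $\fn{Min}$, $\fn{Max}$ and $\fn{Occ}_P$ are those of $X$. It can always be
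sorted, and it can be unsorted exactly when $\fn{Min}<\fn{Max}$. Name the
minima, the maxima, the endpoints of the sets $P$ and the singleton arguments,
and guess their order. These conditions then become linear in the numbers
$N_{l,c}$ of Lemma~\ref{lem:cells}, which uses one star for each cell.

In the second family, split the sum into its positive and negative parts. The
vector of values of a word then ranges over the star of the set of vectors
\[
\bigl(1,\ \max(e,0),\ \max(-e,0),\ ([e\in P])_P\bigr),\qquad e\in\Z .
\]
This set has a quantifier-free linear definition. Any multiset terms of the
base formula are again handled by Lemma~\ref{lem:cells}.

Finally, a product $F_1^*\times\dots\times F_l^*$ equals $F^*$, where $F$
consists of the vectors that lie in $F_j$ on one block $j$ and vanish on the
others. Write the integer variables of the outer formula as differences of
natural numbers. The result has polynomial size and the form treated in
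Lemma~\ref{lem:exp}.
\end{proof}

\subsection{The Classification}

By Matiyasevich's theorem~\cite{Mat}, an extension of linear arithmetic is
undecidable if it defines the product of positive integers with the help of
existentially quantified variables. It is enough to define $T(a)=a(a+1)/2$ for
$a\ge1$, since $ab=T(a+b)-T(a)-T(b)$.

\begin{theorem}\label{thm:class}
Let $\mathcal F$ be a subset of the catalogue that contains $\fn{SizeI}$.
Satisfiability for $\mathcal F$ is undecidable if
\begin{enumerate}
\item $\mathcal F$ contains $\fn{Sum}$ and one of $\fn{Set}$,
$\fn{Multiset}$, $\fn{Min}$, $\fn{Max}$, $\fn{Sortedness}$, or
\item $\mathcal F$ contains $\fn{List}$.
\end{enumerate}
In all other cases it is NP-complete.
\end{theorem}

\begin{proof}
(1) Let $a,n\ge1$. Each of
\[
\fn{Set}(t)=\{a\},\qquad \kw{setOf}(\fn{Multiset}(t))=\{a\},\qquad
\fn{Sortedness}(t)=(a,a,\kw{true})
\]
says that $t$ is nonempty and all its elements are $a$; in the third,
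duplicates are allowed. Adding $\fn{SizeI}(t)=n$ and $\fn{Sum}(t)=z$ defines
$z=an$. If duplicates are not allowed, then
$\fn{Sortedness}(t)=(1,n,\kw{true})$ and $\fn{SizeI}(t)=n$ force
$\fn{Sum}(t)=T(n)$. With $\fn{Min}$, use
\[
\fn{SizeI}(t)=\fn{SizeI}(t')=n,\quad \fn{Min}(t)=a,\quad \fn{Min}(t')=-a,\quad
\fn{Sum}(t)=z,\quad \fn{Sum}(t')=-z .
\]
These imply $z\ge an$ and $-z\ge-an$, and they are satisfiable when $z=an$.
The case of $\fn{Max}$ is symmetric.

(2) A recent preprint~\cite{WE} proves that satisfiability of conjunctions of
word equations and length equalities over $\{0,1\}$ is undecidable. Replace
each word variable by $\fn{List}(x)$ and its length by $\fn{SizeI}(x)$. Every
word is the list of some tree. A solution over $\Z$ gives one over $\{0,1\}$
when all other letters are replaced by $0$.

In the remaining cases, $\fn{Some}$ is expressible with selectors, and
$\fn{Set}$ and $\fn{Sortedness}$ are expressible in the first family of
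Proposition~\ref{prop:np}. So $\mathcal F$ reduces to one of its two families.
NP-hardness comes from the Boolean connectives.
\end{proof}

Case (2) is the only statement in this paper that depends on~\cite{WE}.

\section{The Role of the Hypotheses}\label{sec:limits}

One would like the theorem of~\cite{PGW} to hold with a hypothesis removed for
\emph{all} catamorphisms definable in a decidable theory. This is impossible
even over linear arithmetic.

\begin{proposition}\label{prop:range}
There is an associative, hence GSS, catamorphism on binary trees, definable in
linear arithmetic, for which satisfiability is undecidable.
\end{proposition}

\begin{proof}
The triple $(\fn{Min},\fn{SizeI},\fn{Sum})$ is associative, with a flag for
the minimum of an empty tree. The reduction in Theorem~\ref{thm:class} for
this triple uses only linear arithmetic.
\end{proof}

So the range predicate in the combination result of~\cite{PGW} is a real
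restriction. For this triple it is not definable in any extension of linear
arithmetic with a decidable existential theory.

\begin{proposition}\label{prop:gss}
There is a catamorphism on binary trees such that it and its range are
definable in linear arithmetic, but satisfiability is undecidable.
\end{proposition}

\begin{proof}
Take values in $\Z^2$, with $\kw{empty}=(-1,0)$ and
\[
\kw{combine}(c,e,c')=
\begin{cases}
(0,e) & \text{if } c=c'=\kw{empty},\ e\le0,\\
(0,e-1) & \text{if } c=c'=\kw{empty},\ e>0,\\
(a+1,\,b+a+1) & \text{if } c=(a,b),\ a\ge0,\ e=0,\ c'=\kw{empty},\\
(-2,0) & \text{otherwise.}
\end{cases}
\]
A tree with value $(a,b)$, where $a\ge0$, consists of $a$ steps of the third
kind above a one-node tree with value $(0,b-T(a))$. There are two such
one-node trees if $b=T(a)$, and exactly one otherwise. So the range is
$(\N\times\Z)\cup\{(-1,0),(-2,0)\}$, and
$x\neq y\wedge\alpha(x)=\alpha(y)=(a,b)\wedge a\ge0$ defines $b=T(a)$.
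\end{proof}

Theorem~\ref{thm:main} is also close to the boundary. By
Theorem~\ref{thm:class}, it cannot allow the keys to be summed. Nor can it
allow shortest paths alongside longest ones.

\begin{proposition}
For a fixed pair of data types, satisfiability with counts, height and the
least depth of a leaf is undecidable.
\end{proposition}

\begin{proof}
Let $\kw{Nat}=\kw Z\mid\kw S(\kw{Nat})$ and
$\kw{Comb}=\kw{End}\mid\kw{Tooth}(\kw{Nat},\kw{Comb})$. For each $h$, exactly
one comb has all its leaves at depth $h$. Its teeth have $h,h-1,\dots,1$
vertices, so it has $T(h)$ vertices of sort $\kw{Nat}$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:concl}

For a general catamorphism, the two hypotheses of the unrolling theorem cannot
be removed, and the worst-case depth is exactly $H_\alpha(\kappa(p))$. For the
standard catamorphisms, neither hypothesis is needed for decidability, on any
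data type. On binary trees, the decidable combinations from the catalogue that
include size are no harder than propositional satisfiability.

We have not determined the complexity of the problem in
Theorem~\ref{thm:main}. The proof goes through VASS reachability and gives no
elementary bound. With several classifiers in the input the problem is
EXPTIME-hard, since it contains the intersection problem for deterministic
tree automata~\cite{TATA}. Theorem~\ref{thm:class} leaves open some families
without size, such as $\{\fn{Min},\fn{Max},\fn{Sum}\}$. The procedures have
not been implemented.

\end{document}
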